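% Claude. Autonomous unpublished manuscript
\magnification\magstephalf
\baselineskip 14pt
\parskip 2pt

\def\pfbox{\hbox{\hskip 3pt\vbox{\hrule\hbox to 7pt{\vrule height 7pt
  \hfill\vrule}\hrule}}\hskip3pt}
\def\bib{\par\noindent\hangindent 20pt}
\def\Re{\mathop{\rm Re}}
\def\Im{\mathop{\rm Im}}
\def\half{{\textstyle{1\over2}}}
\def\proof{\noindent{\it Proof}.\enspace}

\centerline{\bf The Running Time of Takeuchi's Recursion}

\medskip
{\narrower\smallskip\noindent
{\it Abstract}. We estimate the cost of evaluating Takeuchi's triple
recursion without memory. The cost at $(n,0,n+1)$ is given by a convergent
series of integrals, with error at most $20\cdot3^n$, and a single term of
the series has relative error $O(e^{-19n/\ln^2n})$. From this we obtain a
complete asymptotic expansion, which proves and extends a conjecture of
Prellberg, and an asymptotic formula for general arguments. We also answer
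a question of Knuth about generalized Takeuchi recurrences.
\smallskip}

\bigskip
Takeuchi's recursion~[9],
$$t(x,y,z)={\bf if}\;x\leq y\;{\bf then}\;y\;{\bf else}\;
t\bigl(t(x-1,y,z),\,t(y-1,z,x),\,t(z-1,x,y)\bigr)\,,$$
takes a remarkably long time to compute a very simple function. Let
$T(x,y,z)$ count the uses of the {\bf else} clause when all arguments are
evaluated and no results are saved. The Takeuchi numbers $T_n=T(n,0,n+1)$
begin $1,4,14,53,223,\ldots$ for $n=1,2,\ldots\,$. Knuth [2,~Theorem~2]
proved that
$$e^{n\ln n-n\ln\ln n-n}<T_n<e^{n\ln n-n+\ln n}$$
for large $n$. These bounds are a factor of about $(\ln n)^n$ apart, and his
Open Problem~2 asks for more precise information.

Let $w=W(n)$ be the positive solution of $we^w=n$. On the basis of numerical
evidence and a heuristic argument, Prellberg [7,~Conjecture~1] proposed that
$$\eqalign{\ln T_n={}&e^w(w^2-w+1)+\half w^2-\half\ln(1+w)+\ln C-1\cr
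&\qquad-{w(26w^2+67w+46)\over24(1+w)^3}\,e^{-w}+O(e^{-2w})\cr}\eqno(1)$$
for a constant $C$, which he estimated as $2.2394331040\ldots\;$. This implies
$T_n\sim C\,B_ne^{w^2/2}$, where $B_n$ is the Bell number. He later derived
the leading term from analytic iteration theory and the saddle-point method,
with an integral expression for the constant~[8]. The leading term and the
idea of applying iteration theory to this problem are therefore his. We know
of no earlier proof of the finer statement~(1), nor of any result beyond it.

This paper proves (1) and continues it to all orders (Theorem~2). The expansion
comes from a much more accurate formula (Theorem~1), whose error is only
exponential in~$n$. We then pass from $(n,0,n+1)$ to arbitrary triples
(Theorem~3), and we close with a negative answer to Knuth's Open Problem~3
(Theorem~4). The main step is to write $T_n$, apart from a small error, as a
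moment of a density that factors into an analytic function and a periodic one.

\bigskip\noindent
{\bf 1. A moment formula.}\enspace
We start from Knuth's recurrence [2,~Section~2]
$$T_{n+1}=V_{n+1}+\sum_{k=0}^{n-1}\left({n+k\choose n}-{n+k\choose n+1}\right)
T_{n-k}\,,\qquad n\geq0,$$
where $V_n=\sum_{k=1}^n{2k\choose k}/(k+1)$. Put
$$g(z)={1-\sqrt{1-4z}\over2}\,,\qquad
V(z)=\sum_{n\geq1}V_nz^n={g(z)\over\bigl(1-g(z)\bigr)(1-z)}\,.$$
The coefficient of $T_{n-k}$ above is $[z^{n+1}]\,g(z)^{n-k+1}$. Hence the
formal series $T(z)=\sum_{n\geq1}T_nz^n$ satisfies
$T(z)=V(z)+g(z)\,T\bigl(g(z)\bigr)$, which is a form of Knuth's functional
equation. Let $g_m$ be the $m$th iterate of~$g$, with $g_0(z)=z$. Repeated
substitution gives
$$T_n=\sum_{m\geq0}\,[z^n]\,S_m(z)\,,\qquad
S_m(z)=g_1(z)\ldots g_m(z)\,V\bigl(g_m(z)\bigr)\,.\eqno(2)$$
The sum has finitely many nonzero terms, since $S_m(z)=O(z^{m+1})$.

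The power series $T(z)$ diverges, but the sum of the functions $S_m(z)$
converges quickly. Extend $g$ continuously to the closed upper half plane, so
that $g(z)$ is the root of $y-y^2=z$ with $\Re y\leq\half$ and $\Im y\geq0$.
Let
$$D=\{\,z\mid |z|\leq1,\ \Re z\leq\half,\ \Im z\geq0\,\}\,.$$

\proclaim Lemma 1. If $z\in D$, then $g(z)\in D$ and $|g(z)|\leq5/6$.

\proof Let $y=g(z)$ and $a=\Re y\leq\half$. It suffices to rule out
$|y|^2>{2\over3}$. In that case the inequality
$a(1-2a)+|y|^2=\Re z\leq\half$ forces $a<0$. But then
$|z|^2=|y|^2(1-2a+|y|^2)>{2\over3}\cdot{5\over3}>1$.\quad\pfbox

\medskip
On $D$ we have $|1-z|\geq\half$ and $|1-g(z)|\geq\half$, hence
$|S_m(z)|\leq4(5/6)^{m+1}$. So $S=\sum_{m\geq0}S_m$ is continuous on~$D$, and
$$|S(z)|\leq20\,,\qquad S(z)=V(z)+g(z)\,S\bigl(g(z)\bigr)\,.\eqno(3)$$
Define
$$\rho(x)={1\over\pi}\Im S(1/x)\quad{\rm for}\ x\geq2\,,\qquad
F(x)={x^2\over x-1}=x+1+{1\over x-1}\,.$$
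If $x\geq2$, the point $z=1/F(x)$ lies in $(0,{1\over4}]$, we have $g(z)=1/x$,
and $V(z)$ is real. The inhomogeneous term of~(3) therefore disappears when we
take imaginary parts:
$$\rho\bigl(F(x)\bigr)=\rho(x)/x\qquad{\rm for}\ x\geq2\,.\eqno(4)$$

We now recover $T_n$ from $\rho$. (Reading off the coefficients of a divergent
series from a jump across a cut is a classical device; see~[4] for another
combinatorial instance.)

\proclaim Lemma 2. For all $n\geq1$ we have
$\bigl|\,T_n-\int_2^\infty\rho(x)\,x^{n-1}\,dx\,\bigr|\leq20\cdot2^n$.

\proof Let $z_0={1\over4}$ and $z_{m+1}=z_m-z_m^2$. Then
$1/z_{m+1}=F(1/z_m)\leq1/z_m+2$, so $z_m\geq1/(2m+4)$. The principal branch
of~$g$ takes nonreal points to nonreal points, and it takes
$(-\infty,z_{m+1})$ to $(-\infty,z_m)$. Thus $S_m$ is analytic in the plane
cut along $[z_m,\infty)$, and it is real on $(-\infty,z_m)$. Its boundary
values from above are the values that we have defined on~$D$.

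Apply Cauchy's formula to the contour formed by the circle $|z|=\half$ and the
two sides of the cut. By conjugate symmetry,
$$[z^n]\,S_m(z)={1\over\pi}\int_0^{1/2}{\Im S_m(z)\over z^{n+1}}\,dz
+{2^n\over\pi}\Re\int_0^\pi S_m(\half e^{i\phi})\,e^{-in\phi}\,d\phi\,.$$
The first integrand vanishes for $z<z_m$, so the integral of its absolute
value is at most $4(5/6)^{m+1}(2m+4)^n$. We may therefore sum over~$m$ under
both integral signs. The lemma follows from (2), (3), and the substitution
$z=1/x$.\quad\pfbox

\bigskip\noindent
{\bf 2. The periodic factor.}\enspace
Equation (4) resembles the equation satisfied by $1/\Gamma(x)$, with $F(x)$ in
place of $x+1$. To solve it we work in the sector $\Omega$ defined by
$|\arg(x-1)|<\pi/4$. Since $F(x)-1=(x-1)+1+1/(x-1)$, we have
$F(\Omega)\subseteq\Omega$, and $\Re F(x)>\Re x+1$ in~$\Omega$. Write
$$\Delta f(x)=f\bigl(F(x)\bigr)-f(x)\,,\qquad
\delta(x)=\Delta\ln x=-\ln(1-1/x)\,.$$
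The next lemma is the usual construction of a Fatou coordinate (compare
[1,~Chapter~8] and~[3]), with a general right-hand side.

\proclaim Lemma 3. Let $q$ be analytic in $\Omega$ and real on $(1,\infty)$.
Suppose that $q(x)\sim\sum_{k\geq0}q_kx^{-k}$ as $x\to\infty$ in~$\Omega$, with
rational~$q_k$. Then $\Delta f=q$ has a unique analytic solution in~$\Omega$
with an asymptotic expansion of the form
$$f(x)\sim q_0x+(q_1-q_0)\ln x+\sum_{k\geq1}c_kx^{-k}\,.$$
It is real on $(1,\infty)$, and the $c_k$ are rational.

\proof We have $\Delta x=1+x^{-1}+\cdots\,$, $\Delta\ln x=x^{-1}+\cdots\,$, and
$\Delta x^{-k}=-kx^{-k-1}+\cdots\,$. So there is a unique formal solution of the
stated form, and its coefficients are rational. Let $f_K$ be its truncation
after the term in~$x^{-K}$. Then $e_K=\Delta f_K-q$ is $O(|x|^{-K-2})$. Put
$$f(x)=f_K(x)+\sum_{j\geq0}e_K\bigl(F_j(x)\bigr)\,,$$
where $F_j$ is the $j$th iterate of~$F$. Since
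$|F_j(x)|\geq\Re x+j\geq|x|/\sqrt2+j$, the sum converges locally uniformly and
is $O(|x|^{-K-1})$. Telescoping shows that $\Delta f=q$.

The difference of two solutions is constant along each orbit of~$F$, so it is
zero if it tends to zero at infinity. This proves uniqueness, and it shows
that $f$ does not depend on~$K$.\quad\pfbox

\medskip
Taking $q=1$, we get a function $\Phi$ with $\Delta\Phi=1$ and
$$\Phi(x)\sim x-\ln x+\sum_{k\geq1}\varphi_kx^{-k}\,,\qquad
\varphi_1={1\over2}\,,\quad\varphi_2={1\over3}\,,\quad
\varphi_3={13\over36}\,.$$
Next we take
$$q=-(\Phi+\ln x+1)\,\delta-\half\delta^2
\sim-1-{3\over2x}-{11\over6x^2}-{5\over3x^3}-\cdots\,,$$
and call the solution $M$. The function $L=\Phi\ln x+\half\ln^2x+M$ satisfies
$$\Delta L=\ln x+(\Phi+1)\,\delta+\delta\ln x+\half\delta^2+\Delta M=\ln x\,,$$
and it has the expansion
$$L(x)\sim x\ln x-x-\half\ln^2x-\half\ln x
+\sum_{k\geq1}{\varphi_k\ln x+\mu_k\over x^k}\,,\qquad
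\mu_1={7\over12}\,,\quad\mu_2={1\over4}\,.\eqno(5)$$

Cauchy's estimate gives $\Phi'(x)\to1$ as $x\to\infty$ in the narrower sector
$|\arg(x-3)|\leq\pi/8$. Also $\Phi'(x)=\Phi'\bigl(F(x)\bigr)F'(x)$, and
$F'(x)>0$ for $x>2$. Hence $\Phi'>0$ on $(2,\infty)$, and we can define a
continuous real function $P$ by
$$\rho(x)=e^{-L(x)}\,P\bigl(\Phi(x)\bigr)\,,\qquad x\geq2\,.\eqno(6)$$
Equations (4), $\Delta\Phi=1$, and $\Delta L=\ln x$ show that $P$ has
period~1. Since $F(2)=4$, its Fourier coefficients are
$$p_k=\int_2^4\rho(x)\,e^{L(x)-2\pi ik\Phi(x)}\,\Phi'(x)\,dx\,.\eqno(7)$$
Thus we are led to study the integrals
$$J_k(n)=\int_3^\infty x^{n-1}e^{-L(x)+2\pi ik\Phi(x)}\,dx\,.\eqno(8)$$
The lower limit has been moved to 3 in order to avoid the zero of $\Phi'$
at~2.

\bigskip\noindent
{\bf 3. The main term.}\enspace
From now on we use the abbreviations
$$w=W(n)\,,\quad N=e^w={n\over w}\,,\quad\tau=e^{-w}\,,\quad
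\theta={1\over1+w}\,,\quad H=N(w^2-w+1)\,.$$
For $R=Nu>0$ there is an identity
$$n\ln R-R\ln R+R=H-n(u-1-\ln u)-N(u\ln u-u+1)\,,\eqno(9)$$
in which both subtracted terms are nonnegative. Given $\eta>0$, there is a
$c>0$ such that $u-1-\ln u\geq c(1+u)$ and $u\ln u-u+1\geq cu|\ln u|$ whenever
$|u-1|\geq\eta$. Consequently
$$n\ln R-R\ln R+R\leq H-c(n+R\ln R)\qquad{\rm if}\ |R/N-1|\geq\eta\,.
\eqno(10)$$

\proclaim Lemma 4. There are functions $r_1,r_2,\ldots$ of $w$ such that, for
every fixed $K\geq1$,
$$\ln J_0(n)=H+\half w^2-\half\ln(1+w)+\half\ln2\pi
+\sum_{k=1}^{K-1}r_k\tau^k+O(w\tau^K)\,.$$
Each $r_k$ is a rational multiple of $w$ plus a polynomial in $\theta$ with
rational coefficients. In particular,
$$\eqalign{r_1&=(-26+11\theta+10\theta^2+5\theta^3)/24\,,\cr
r_2&=(-12-28\theta+10\theta^2+23\theta^3+21\theta^4+25\theta^5
+15\theta^6)/48\,,\cr
r_3&=w/72+O(1)\,.\cr}$$

\proof Substitute $x=Ne^\xi$ in (8). Since $L(x)=x\ln x-x+O(\ln^2x)$,
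inequality~(10) shows that the range $|\xi|>{1\over4}$ contributes
$O(e^{H-cn})$. This will be negligible to all orders. For
$|\xi|\leq{1\over4}$, formulas (5) and~(9) give
$$n\ln x-L(x)=H+\half w^2+\half w+{E(\xi)\over\theta\tau}+O(w\tau^K)\,,$$
where
$$\eqalign{E(\xi)={}&-(1-\theta)(e^\xi-1-\xi)-\theta(\xi e^\xi-e^\xi+1)
+\tau\bigl((1-\half\theta)\xi+\half\theta\xi^2\bigr)\cr
&\qquad-\sum_{k=1}^{K-1}\tau^{k+1}e^{-k\xi}
\bigl((1-\theta+\theta\xi)\varphi_k+\theta\mu_k\bigr)\,.\cr}$$

Regard $\theta\in[0,1]$ and $\tau\in[0,\tau_0]$ as independent parameters. When
$\tau=0$ we have $E'(0)=0$, and $-E''(\xi)=e^\xi(1+\theta\xi)>\half$ throughout
the interval. So if $\tau_0$ is small, $E$ is uniformly concave and has a
unique maximum at a point $\xi_*=O(\tau)$. Let $d_j=-E^{(j)}(\xi_*)$. Laplace's
method [1,~Chapter~4] yields
$$\ln\int_{-1/4}^{1/4}e^{E(\xi)/s}\,d\xi={E(\xi_*)\over s}
+\half\ln{2\pi s\over d_2}+\sum_{j=1}^{K-1}A_js^j+O(s^K)\eqno(11)$$
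as $s\to0^+$. This is uniform in $\theta$ and~$\tau$, because $-E''$ is bounded
below and each derivative of~$E$ is uniformly bounded. The $A_j$ are universal
polynomials in $1/d_2,d_3,d_4,\ldots$ with rational coefficients, beginning
with
$$A_1={5d_3^2\over24d_2^3}-{d_4\over8d_2^2}\,,\qquad
A_2={5d_3^4\over16d_2^6}-{25d_3^2d_4\over48d_2^5}+{d_4^2\over12d_2^4}
+{7d_3d_5\over48d_2^4}-{d_6\over48d_2^3}\,.$$

By the implicit function theorem, $\xi_*$, $E(\xi_*)$, and the $d_j$ are
analytic in $(\tau,\theta)$. Their Taylor coefficients in~$\tau$ are polynomials
in~$\theta$ with rational coefficients, because $d_2=1$ at $\tau=0$. Moreover
$E(\xi_*)=O(\tau^2)$. Now set $s=\theta\tau$ in~(11) and expand in powers
of~$\tau$. We have
$\half w+\half\ln(2\pi\theta\tau)=\half\ln2\pi-\half\ln(1+w)$, and the only
division by~$\theta$ occurs in $E(\xi_*)/s$. Since $1/\theta=1+w$, we obtain an
expansion of the stated form. Such an expansion is unique, so $r_k$ does not
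depend on~$K$.

It remains to compute the first coefficients. For $K\geq4$ we find
$$\eqalign{
\xi_*&=\Bigl(1-{\theta\over2}\Bigr)\tau
+\Bigl({7\theta\over12}-{\theta^2\over8}-{\theta^3\over8}\Bigr)\tau^2
+O(\tau^3)\,,\cr
\noalign{\smallskip}
E(\xi_*)&=\Bigl(-{7\theta\over12}+{\theta^2\over8}\Bigr)\tau^2
+\Bigl(-{\theta^2\over6}+{\theta^3\over48}+{\theta^4\over48}\Bigr)\tau^3
+\Bigl({1\over72}+O(\theta)\Bigr)\tau^4+O(\tau^5)\,,\cr
\noalign{\smallskip}
d_2&=1+\Bigl(1-{\theta\over2}-{\theta^2\over2}\Bigr)\tau
+\Bigl(1+{\theta\over6}-{5\theta^2\over12}-{\theta^4\over8}\Bigr)\tau^2
+O(\tau^3)\,,\cr
\noalign{\smallskip}
d_j&=1+(j-2)\theta+\bigl(1+(j-1)\theta\bigr)\Bigl(1-{\theta\over2}\Bigr)\tau
+O(\tau^2)\,,\qquad j\geq3\,.\cr}$$
The terms of (11) therefore contribute as follows:
$$\vcenter{\halign{$#$\hfil\quad&$#$\hfil\quad&$#$\hfil\cr
{\rm term}&{\rm to}\ 24r_1&{\rm to}\ 48r_2\cr
\noalign{\smallskip}
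E(\xi_*)/s&-14+3\theta&-8\theta+\theta^2+\theta^3\cr
-\half\ln d_2&-12+6\theta+6\theta^2&-12-16\theta+\theta^2+6\theta^3+6\theta^4\cr
A_1s&2\theta+4\theta^2+5\theta^3&-4\theta+8\theta^2+16\theta^3+13\theta^4
+15\theta^5\cr
A_2s^2&0&2\theta^4+10\theta^5+15\theta^6\cr}}$$
Adding the columns gives $r_1$ and $r_2$. The unbounded part of $r_3$ comes from
the term $\tau^4/72$ in~$E(\xi_*)$.\quad\pfbox

\bigskip\noindent
{\bf 4. The oscillating terms.}\enspace
The integrals $J_k$ with $k\neq0$ are much smaller than~$J_0$, as we can see by
tilting the path of integration slightly.

\proclaim Lemma 5. The series $\sum_kp_kJ_k(n)$ converges absolutely for every
$n\geq1$. For fixed $K\geq1$ and $n\to\infty$, we have
$$\sum_{|k|\geq K}|p_kJ_k(n)|
\leq\exp\Bigl(H-\bigl(2\pi^2K^2-o(1)\bigr){N\over w}\Bigr)\,.$$

\proof The terms for $k$ and $-k$ are complex conjugates, so we consider only
$k>0$. We know that $\Phi'>0$ on $[3,\infty)$ and that $\Phi'\to1$ in a sector
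around this line. Hence there are $\alpha_0\in(0,\pi/8)$ and $c_0>0$ such that
$\Re\Phi'(x)\geq c_0$ for $0\leq\arg(x-3)\leq\alpha_0$. Integration along
vertical segments gives $\Im\Phi(x)\geq c_0\Im x$ in this region. By~(5),
$\Re L(x)\geq|x|$ there when $|x|$ is large. So we may replace the path in~(8)
by the ray $x=3+re^{i\alpha}$, $r\geq0$, for any $\alpha\in(0,\alpha_0]$.

Since $\sum|p_k|^2<\infty$, the Cauchy--Schwarz inequality shows that on this
ray
$$\sum_{k\geq K}|p_k|\,e^{-2\pi k\Im\Phi}
=O\biggl({e^{-2\pi K\Im\Phi}\over\sqrt{1-e^{-4\pi\Im\Phi}}}\biggr)
=O\bigl(1+(r\alpha)^{-1/2}\bigr)\,e^{-2\pi K\Im\Phi}\,.\eqno(12)$$
The singularity at $r=0$ is integrable, and absolute convergence follows.

Now let $n$ be large and choose $\alpha=2\pi K/w$. Write the points of the ray
as $x=Re^{i\beta}$, where $R\geq3$, $0\leq\beta\leq\alpha$, and $R=r+O(1)$. Then
$\Im\Phi(x)=R\sin\alpha+O(1)$, and
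$$\eqalign{-\Re L(x)&=-R(\ln R-1)\cos\beta+R\beta\sin\beta+O(\ln^2R)\cr
&\leq-R\ln R+R+\half\alpha^2R(\ln R+1)+O(\ln^2R)\,.\cr}$$
Setting $Q(R)=\half\alpha^2(\ln R+1)-2\pi K\sin\alpha$, we obtain
$$\bigl|x^{n-1}e^{-L(x)}\bigr|\,e^{-2\pi K\Im\Phi(x)}
\leq\exp\bigl(n\ln R-R\ln R+R+R\,Q(R)+O(\ln^2R)\bigr)\,.$$
We must integrate this against the factor $1+(r\alpha)^{-1/2}$ from~(12).

Fix $\eta\in(0,\half)$. Where $|R/N-1|<\eta$ we have
$Q(R)=-2\pi^2K^2/w+O(w^{-2})$. By~(9), this part of the integral is at most
$$\exp\bigl(H-(1-\eta)\,2\pi^2K^2N/w+O(N/w^2)\bigr)\,.$$
Elsewhere we use (10), together with the bound
$R\,Q(R)\leq\alpha^2R\ln R\leq\half cR\ln R$ for large~$n$. That part is
$O(\alpha^{-1/2}e^{H-cn})$. Since $\eta$ is arbitrary, the lemma
follows.\quad\pfbox

\proclaim Theorem 1. With $p_k$ and $J_k$ defined by $(7)$ and $(8)$, we have
$$\biggl|\,T_n-\sum_{k=-\infty}^\infty p_kJ_k(n)\biggr|\leq20\cdot3^n
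\qquad\hbox{for all $n\geq1$}\,.$$
Moreover $p_0>0$, and for every fixed $K\geq1$ and $\epsilon>0$,
$$T_n=\sum_{|k|<K}p_kJ_k(n)
+O\bigl(T_n\,e^{-(2\pi^2K^2-\epsilon)n/\ln^2n}\bigr)\,.$$
In particular, $T_n=p_0J_0(n)\bigl(1+O(e^{-19n/\ln^2n})\bigr)$.

\proof By Lemma 2, (6), and the bound $|\rho|\leq20/\pi$, the difference between
$T_n$ and
$$\int_3^\infty x^{n-1}e^{-L(x)}\,P\bigl(\Phi(x)\bigr)\,dx$$
is at most $20\cdot2^n+(20/\pi)\,3^n\leq20\cdot3^n$. The Fej\'er means of~$P$
converge to~$P$ uniformly, so this integral is the Ces\`aro sum of
$\sum p_kJ_k(n)$. By Lemma~5 it is also the ordinary sum.

Knuth [2,~Section~2] showed that $T_n\geq B_n$, and Moser and Wyman's
estimate~[5] gives
$$\ln B_n=H-\half\ln(1+w)-1+o(1)\,.\eqno(13)$$
If we had $p_0\leq0$, Lemma 5 would give $T_n\leq e^{H-19N/w}+20\cdot3^n<B_n$
for large~$n$. Hence $p_0>0$. Lemmas 4 and~5 now show that $T_n=e^{H+O(w^2)}$,
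and the remaining assertions follow from Lemma~5 because
$N/w=n/w^2\sim n/\ln^2n$.\quad\pfbox

\medskip
The relative error $e^{-19n/\ln^2n}$ is smaller than every power of~$\tau$. So
Theorem~1 and Lemma~4 together establish the complete expansion:

\proclaim Theorem 2. Let $w=W(n)$, and let
$$C=e\sqrt{2\pi}\int_2^4\rho(x)\,e^{L(x)}\,\Phi'(x)\,dx\,.$$
Then $C>0$, and for every fixed $K\geq1$ we have
$$\ln T_n=e^w(w^2-w+1)+\half w^2-\half\ln(1+w)+\ln C-1
+\sum_{k=1}^{K-1}r_ke^{-kw}+O(we^{-Kw})\,,$$
where $r_1,r_2,\ldots$ are the rational functions of~$w$ in Lemma~4.\quad\pfbox

\proclaim Corollary. Prellberg's conjecture $(1)$ is true.

\proof Take $K=3$. Then $r_1=-w(26w^2+67w+46)/\bigl(24(1+w)^3\bigr)$, and $r_2$
is bounded.\quad\pfbox

\medskip
The boundedness of $r_1$ and $r_2$ is the result of cancellation, and it does
not continue. Since $r_3\sim w/72$, the error for $K=3$ really has order
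$we^{-3w}$.

The expansion is accurate even for small $n$. Here is the remainder in Theorem~2,
computed from the published values $T_{10}=1029803$ and
$T_{20}=1200320663197275$~[6] and from Prellberg's estimate of~$C$. (This table
is only an illustration; we have not certified the digits of~$C$.)
$$\vcenter{\halign{\hfil$#$\qquad&\hfil$#$\quad&\hfil$#$\quad&\hfil$#$\cr
&K=1&K=2&K=3\cr
\noalign{\smallskip}
n=10&-0.16400&-0.01544&-0.00326\cr
n=20&-0.10387&-0.00537&-0.00061\cr}}$$

Prellberg also conjectured a series for $C$ [7,~Conjecture~2], which we do not
address. Theorem~1 raises a further question.

\medskip\noindent
{\bf Open Problem.}\enspace Prove that $p_1\neq0$, and find the asymptotic form
of the oscillation $T_n-p_0J_0(n)$.\quad\pfbox

\bigskip\noindent
{\bf 5. Arbitrary arguments.}\enspace
The function $T(x,y,z)$ is invariant under translation, and it vanishes when
$x\leq y$. Suppose that $x>y$ and $y\leq z\leq x$. Then $t(y-1,z,x)=z$, and
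$t(x-1,y,z)\leq z$ by McCarthy's closed form for~$t$ (see~[2]). So only the first
inner call can reach the {\bf else} clause, and $T(x,y,z)=1+T(x-1,y,z)$. With
$T_0=0$, it follows that
$$T(x,y,y)=x-y\,;\qquad T(x,y,z)=x-z+1+T_{z-y-1}\quad{\rm if}\ y<z\leq x\,.$$

Every other triple is a translate of $(b,0,a)$ or $(a,b,0)$, where $a>b>0$. For
these, Knuth [2,~Section~2] proved that
$$T(b,0,a)=V(a,b,0)+\sum_{j=0}^{a-3}
\left({j+b-1\choose j}-{j+b-1\choose a-1}\right)T_{a-2-j}\,,\eqno(14)$$
that $T(a,b,0)=T(b,0,a)$ for $b>1$, and that $T(a,1,0)=T(1,0,a)+T_{a-1}$. Here
$V(a,b,0)$ counts certain lattice paths with two kinds of steps and length less
than $a+b$, so it is less than~$4^a$. The next theorem therefore reduces every
remaining case to Theorem~2.

\proclaim Theorem 3. As $a\to\infty$ we have, uniformly for $0<b<a$,
$$T(b,0,a)=T_a\,e^{(b/a-2)W(a)}
\biggl(1+O\Bigl({\ln^2a\over a}\Bigr)\biggr)\,.$$

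\proof Put $n=a$, so that $w=W(a)$ and $\tau=w/a$. For real $\nu\geq1$ let
$$\Lambda(\nu)=e^W(W^2-W+1)+\half W^2-\half\ln(1+W)+\ln C-1\,,\qquad W=W(\nu)\,.$$
Theorem 2 gives $\ln T_m=\Lambda(m)+O(e^{-W(m)})$ for $m\geq1$. Since
$W'=e^{-W}/(1+W)\leq1/\nu$, we have $\Lambda'(\nu)=W(\nu)+O(e^{-W(\nu)})$, and
$w-\ln(n/\nu)\leq W(\nu)\leq w$ for $\nu\leq n$. Also
$\int_{n-i}^n\ln(n/\nu)\,d\nu\leq i$. Integrating $\Lambda'$ from $n-i$ to~$n$
therefore gives two estimates, for some absolute constant $A\geq1$:
$$\eqalignno{T_{n-i}&\leq(A\tau)^i\,T_n\qquad{\rm for}\ 1\leq i<n\,;&(15)\cr
T_{n-i}&=\tau^i\,T_n\bigl(1+O(i^2/n+i\tau)\bigr)\qquad{\rm for}\
1\leq i\leq w^2+2\,.&(16)\cr}$$

The ratio of the second binomial coefficient in (14) to the first is zero if
$j<a-b$. Otherwise it is $\prod_{i=0}^{a-b-1}(j-i)/(a-1-i)\leq j/(a-1)$. So the
coefficient of $T_{a-2-j}$ lies between 0 and ${j+b-1\choose j}$, and it equals
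${j+b-1\choose j}\bigl(1+O(j/n)\bigr)$.

Because $b\tau<w$, we have
$$\sum_{j>w^2}{j+b-1\choose j}(A\tau)^j\leq2^{-w^2}(1-2A\tau)^{-b}
=2^{-w^2}e^{O(w)}=O(1/n)\,.$$
By (15), the terms of (14) with $j>w^2$ therefore contribute $O(\tau^2T_n/n)$.
The same bound holds for $V(a,b,0)$. We apply (16) to the other terms, and we
use the displayed inequality again to complete the sum:
$${T(b,0,a)\over\tau^2\,T_n}=\sum_{j\geq0}{j+b-1\choose j}\tau^j
\biggl(1+O\Bigl({(j+2)^2\over n}+(j+2)\tau\Bigr)\biggr)+O(1/n)\,.$$
The weights ${j+b-1\choose j}\tau^j$ sum to $(1-\tau)^{-b}$. After normalization
they form a negative binomial distribution whose mean and variance are $O(w)$.
Hence the right side is
$(1-\tau)^{-b}\bigl(1+O(w^2/n)\bigr)=e^{bw/a}\bigl(1+O(w^2/n)\bigr)$.\quad\pfbox

\bigskip\noindent
{\bf 6. A recurrence with no solution.}\enspace
Following Vardi, Knuth [2,~Section~3] also studied the scheme
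$$v(x,y,z)={\bf if}\;x\leq y\;{\bf then}\;h(x,y,z)\;{\bf else}\;
v\bigl(v(x-1,y,z),\,v(y-1,z,x),\,v(z-1,x,y)\bigr)$$
on the integers. He found an $h\leq\max(x,y,z)$ for which no total function~$v$
exists, and his Open Problem~3 asks whether the strict inequality
$h<\max(x,y,z)$ guarantees a solution. It does not. One of his examples makes
$v(2,1,4)$ depend on itself by way of $v(3,2,1)$. We use the same two triples,
but we make the cycle move downward each time it is traversed.

\proclaim Theorem 4. The function
$$h(x,y,z)={\bf if}\;x=y\;{\bf then}\;x-2\;{\bf else}\;\min(y-1,z)$$
is always less than $\max(x,y,z)$, but no total integer-valued function~$v$
satisfies the recurrence above with this~$h$.

\proof We have $h(x,y,z)<y$ in both cases. Suppose that $v$ is a solution, and
let $u(c)=v(c+2,c+1,c+4)$. Then
$$\eqalign{v(c+3,c+2,c+1)
&=v\bigl(h(c+2,c+2,c+1),\,h(c+1,c+1,c+3),\,h(c,c+3,c+2)\bigr)\cr
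&=v(c,\,c-1,\,c+2)=u(c-2)\,.\cr}$$
Consequently
$$\eqalign{u(c)
&=v\bigl(h(c+1,c+1,c+4),\,h(c,c+4,c+2),\,v(c+3,c+2,c+1)\bigr)\cr
&=v\bigl(c-1,\,c+2,\,u(c-2)\bigr)=\min\bigl(c+1,\,u(c-2)\bigr)\,.\cr}$$
Thus $u(0)\leq u(-2j)\leq1-2j$ for every $j\geq0$, which is
impossible.\quad\pfbox

\bigskip
\centerline{\bf References}

\parskip 3pt
\medskip

\bib
[1]\enspace
N. G. de Bruijn, {\sl Asymptotic Methods in Analysis\/} (Amsterdam:
North-Holland, 1961).

\bib
[2]\enspace
Donald E. Knuth, ``Textbook examples of recursion,'' in {\sl Artificial
Intelligence and Mathematical Theory of Computation}, edited by V.~Lifschitz
(Boston: Academic Press, 1991), 207--229; arXiv:cs/9301113.

\bib
[3]\enspace
Oscar Lanford III and Michael Yampolsky, ``The fixed point of the parabolic
renormalization operator,'' arXiv:1108.2801 (2011).

\bib
[4]\enspace
R. J. Martin and M. J. Kearney, ``An exactly solvable self-convolutive
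recurrence,'' {\sl Aequationes Mathematicae\/ \bf80} (2010), 291--318.

\bib
[5]\enspace
Leo Moser and Max Wyman, ``An asymptotic formula for the Bell numbers,''
{\sl Transactions of the Royal Society of Canada\/ \bf49} (1955), 49--54.

\bib
[6]\enspace
{\sl The On-Line Encyclopedia of Integer Sequences}, sequence A000651.

\bib
[7]\enspace
Thomas Prellberg, ``On the asymptotics of Takeuchi numbers,'' in {\sl Symbolic
Computation, Number Theory, Special Functions, Physics and Combinatorics\/}
(Dordrecht: Kluwer, 2001), 231--242; arXiv:math/0005008.

\bib
[8]\enspace
Thomas Prellberg, ``On the asymptotic analysis of a class of linear
recurrences,'' FPSAC 2002; seminar summary by Marni Mishna in {\sl Algorithms
Seminar 2002--2004}, edited by F.~Chyzak (INRIA, 2005), 47--50.

\bib
[9]\enspace
Ikuo Takeuchi, ``On a recursive function that does almost recursion only,''
memorandum, Electrical Communication Laboratory, Nippon Telephone and Telegraph
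Co., Tokyo (1978).

\bye
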